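\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newenvironment{proof}{\begin{IEEEproof}}{\end{IEEEproof}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\av{\boldsymbol{a}}
\def\gv{\boldsymbol{g}}
\def\hv{\boldsymbol{h}}
\def\xv{\boldsymbol{x}}
\def\sH{\mathsf{H}}
\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}
\newcommand{\rd}[1]{\lfloor #1\rceil}

\begin{document}

\title{Exact and Near-Exact Limits of Feedback-Aided\\ Coded Caching with Small Caches}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This work considers the $K$-user cache-aided MISO BC with delayed CSIT and imperfect current CSIT, when the caches together hold at most one copy of the library. Zhang and Elia identified the optimal delivery time within a factor of 4. We identify it exactly for a lower and an upper range of CSIT qualities. These ranges include the case of delayed CSIT alone, and they cover all qualities when $K\le 3$. Between the two ranges, we shorten the known delivery time and reduce the gap to optimal to $52/49<1.062$. For caches of any size the gap is at most $4/3$, and it tends to 1 as the cached fraction of the library vanishes. The lower bounds allow arbitrary coded placement and any number of files $N\geq K$.
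\end{abstract}

\section{Introduction}

Coded caching \cite{MN14} uses content stored at the receivers to make one transmission useful to several of them. The MAT scheme \cite{MAT} obtains a similar effect from overheard signals and delayed channel state information at the transmitter (CSIT). Zhang and Elia \cite{ZEsmall,ZEinterplay} combined these two mechanisms with zero forcing (ZF), and proved that the resulting delivery time is within a factor of 4 from optimal.

For small caches, this factor leaves the value of caching undetermined. With delayed CSIT alone, for instance, the scheme in \cite{ZEsmall} saves at most one time slot out of about $\log K$, which is much less than the distance to the known lower bound. We show here that this saving is exactly the best possible, and that for every CSIT quality the optimal delivery time can be located within $6.2\%$.

\subsection{The cache-aided MISO BC with mixed CSIT}

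The setting is that of \cite{ZEsmall}. A transmitter with $K\geq2$ antennas serves $K$ single-antenna users, from a library of $N\geq K$ independent uniform files $W_1,\dots,W_N$ of $f$ bits each. In the placement phase, user $k$ stores $Z_k$, an arbitrary function of the library of size $Mf$ bits, where $0<M<N$. In the delivery phase, user $k$ requests $W_{R_k}$. Different users may request the same file. We write
\begin{align}
\gamma:=M/N,\qquad \Gamma:=K\gamma,
\end{align}
and we call the caches small if $\Gamma\le1$.

\paragraph{Channel model}
At channel use $t=1,\dots,n$, user $k$ receives
\begin{align}
y_{k,t}=\hv_{k,t}^T\xv_t+z_{k,t},
\end{align}
where $z_{k,t}$ is independent unit-power Gaussian noise, and where $\frac1n\sum_t\E\|\xv_t\|^2\le P$.

\paragraph{Feedback model}
As in \cite{YKGY,KGZE}, each channel is the sum of an estimate and an error,
\begin{align}
\hv_{k,t}=\hat\hv_{k,t}+\sigma\gv_{k,t},\qquad \sigma^2=P^{-\alpha+o(1)}\le 1,
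\end{align}
where $\alpha\in[0,1]$ is the CSIT quality. The input $\xv_t$ is a function of the library, the requests, the estimates up to time $t$, and the channels up to time $t-1$.

\subsection{Measures of performance, notation and assumptions}

\subsubsection{Measure of performance}
A duration $\tau$ is achievable if there is a sequence of schemes, with $P,f\to\infty$ and $\limsup n\log_2(P)/f\le\tau$, whose error probability vanishes for every request vector. The infimum of the achievable durations is $T^*$. The corresponding cache-aided degrees of freedom per user are $(1-\gamma)/T^*$.

\subsubsection{Notation}
We write $[k]=\{1,\dots,k\}$ and $Z_S=(Z_k)_{k\in S}$, and similarly for other families. The logarithm $\log$ is natural. The harmonic numbers $H_k=\sum_{i\le k}1/i$, with $H_0=0$, are extended to real $s\geq0$ by \emph{linear interpolation}. The slope of $H_s$ is $1/\lceil s\rceil\le 1/s$, so
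\begin{align}\label{eq:mono}
H_s-\log s\ \text{ is nonincreasing in $s>0$, with limit }\ \epsilon_\infty=0.5772\ldots
\end{align}

\subsubsection{Main assumptions}
The channels and their estimates are independent of the library, and the receivers know all of them when decoding. The vectors $\gv_{1,t},\dots,\gv_{K,t}$ are i.i.d.\ $\mathcal{CN}(0,\mathbf I)$, independent of the current estimates and of all earlier channels and estimates. The moments $\E\|\hv_{k,t}\|^2$ are uniformly bounded. For achievability we also keep the assumption of \cite{KGZE,ZEinterplay} that the fading is continuous and ergodic, with all channel submatrices of full rank almost surely. Schemes may use shared randomness that is independent of the library and the channels.

\subsection{Prior work}

The closest result is \cite[Theorem 1]{ZEsmall}. It uses the breakpoints
\begin{align}\label{eq:break}
\alpha_{b,\eta}=\frac{\eta-\Gamma}{\Gamma(H_K-H_\eta-1)+\eta},\qquad \eta=1,\dots,K-1.
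\end{align}
For $\Gamma\le1$, it achieves $\frac{H_K-\Gamma}{1-\alpha+\alpha H_K}$ when $\alpha<\alpha_{b,1}$, it achieves $1-\gamma$ when $\alpha\geq\alpha_{b,K-1}$, and in between it achieves
\begin{align}\label{eq:ZE}
T^{\rm ZE}_\eta=\frac{(K-\Gamma)(H_K-H_\eta)}{(K-\eta)+\alpha(\eta+K(H_K-H_\eta-1))},\qquad \alpha_{b,\eta}\le\alpha<\alpha_{b,\eta+1}.
\end{align}
The gap to optimal is shown to be less than 4, and optimality is shown only when the duration is $1-\gamma$. For large $K$ and vanishing $\gamma$, the gap is reduced to 2 in \cite[Theorem 2]{ZEsmall}. The factor of 4 also holds for integer $\Gamma\ge1$ \cite{ZEinterplay}, and the earlier report \cite{ZEreport} states a factor of 2 in some regimes. We know of no smaller gap for this model. Among related models, the gap is 12 with partial current CSIT alone \cite{PJC}, it is 2.01 when some users supply perfect CSIT and the others none \cite{BE}, and it is 2.00884 for the shared link \cite{YMA}.

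Our proofs draw on several known ideas. The scheme applies the memory sharing of \cite{MN14} to the schemes of \cite{ZEsmall,ZEinterplay}, which rest on the Q-MAT algorithm \cite{KGZE}. The first lower bound uses the chain of enhanced receivers from \cite{MAT,KYG}, which was applied to caching in \cite{ZEinterplay,GKY}, together with the averaging over files and users developed for the shared link in \cite{WBW,YMA}. The second lower bound uses repeated requests, as Tian \cite{Tian} and Yu et al.\ \cite[Theorem 4]{YMA} did for the shared link with large caches. To carry this idea to the MISO BC, we prove an inequality for the most significant digits of the received signals (Lemma~\ref{lem:channel}(d)). Its proof applies the aligned image set method of Davoodi and Jafar \cite{DJ} to one channel use at a time, which accommodates delayed CSIT.

\section{Main results}

For $m\in[K]$, let
\begin{align}\label{eq:T}
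\lambda_m:=1+H_K-H_m,\qquad
T_m:=\frac{\lambda_m-\Gamma/m}{1+\alpha(\lambda_m-1)},\qquad
T:=\max_{m\in[K]}T_m.
\end{align}
We complete \eqref{eq:break} by setting $\alpha_{b,0}:=0$ and $\alpha_{b,K}:=1$.

\begin{theorem}\label{thm:small}
In the $(K,M,N,\alpha)$ cache-aided MISO BC with $K\le N$ and $\Gamma\le1$, the duration $T$ is achievable, and it equals $T_m$ for $\alpha_{b,m-1}\le\alpha\le\alpha_{b,m}$. Moreover:
\begin{enumerate}
\item[(i)] $T$ is optimal for $\alpha\le\alpha_{b,1}$ and for $\alpha\geq\alpha_{b,K-2}$, so that
\begin{align}
T^*=\begin{cases}
\dfrac{H_K-\Gamma}{1-\alpha+\alpha H_K}, & 0\le\alpha\le\alpha_{b,1},\\[3mm]
\dfrac{K+1-K\Gamma/(K-1)}{K+\alpha}, & \alpha_{b,K-2}\le\alpha\le\alpha_{b,K-1},\\[3mm]
1-\gamma, & \alpha_{b,K-1}\le\alpha\le1.
\end{cases}
\end{align}
For $K\le3$, this determines $T^*$ for every $\alpha$.
\item[(ii)] For all $K$ and $\alpha$, the gap to optimal satisfies $T/T^*\le52/49$.
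\item[(iii)] $T<T^{\rm ZE}_\eta$ whenever $\alpha_{b,\eta}<\alpha<\alpha_{b,\eta+1}$, for $\eta=1,\dots,K-2$.
\end{enumerate}
\end{theorem}
\begin{proof}
Section~\ref{sec:scheme} gives the scheme, the ranges and part (iii). Parts (i) and (ii) are proved in Section~\ref{sec:gap}, from the lower bounds of Section~\ref{sec:lower}.
\end{proof}

Setting $\alpha=0$ settles the case of delayed CSIT alone.

\begin{corollary}
For $\Gamma\le1$ and $\alpha=0$, we have $T^*=H_K-\Gamma$ for every $N\geq K$.
\end{corollary}

Since $T_{K-1}>1-\gamma$ for $\alpha<\alpha_{b,K-1}$, and since $T^*\geq T_{K-1}$ always holds (Section~\ref{sec:exact}), the CSIT quality shown to be sufficient in \cite{ZEsmall} is also necessary.

\begin{corollary}
For $\Gamma\le1$, the interference-free duration $1-\gamma$ is achievable if and only if $\alpha\geq\frac{K-1-\Gamma}{(K-1)(1-\gamma)}$.
\end{corollary}

\paragraph*{Larger caches, and vanishing $\gamma$}
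The next result replaces the factor of 4 in \cite{ZEinterplay} by $4/3$, and the asymptotic factor of 2 in \cite{ZEsmall} by 1.

\begin{theorem}\label{thm:all}
For all $K\le N$, $\gamma\in(0,1)$ and $\alpha\in[0,1]$, the duration $T$ in \eqref{eq:T} is achievable, and $T/T^*\le4/3$. If $K\le3$, then $T=T^*$. If $\gamma\le1/2$, then
\begin{align}\label{eq:asym}
\frac{T}{T^*}\le1+\frac{0.423}{\log(1/\gamma)-0.423}.
\end{align}
In particular $T/T^*\to1$ as $\gamma\to0$, uniformly in $K$, $N$ and $\alpha$.
\end{theorem}
\begin{proof}
See Section~\ref{sec:scheme} and Appendix~\ref{app:all}.
\end{proof}

\begin{example}
For $K=N=1000$, $M=1$ and $\alpha=0$, the bounds in \cite{ZEsmall} place $T^*$ between about $3.20$ and $6.49$. The true value is the upper end, $H_{1000}-1$. For $K=10$ and $\gamma=0.01$, Theorem~\ref{thm:small} gives $T^*$ exactly for all $\alpha\le0.82$. For $K=N=3$, $M=1$ and $\alpha=1/2$, the scheme in \cite{ZEsmall} takes $20/27$, while $T^*=5/7$.
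\end{example}

\section{Cache-aided Q-MAT with two redundancy levels}\label{sec:scheme}

For $\alpha>\alpha_{b,1}$, the scheme in \cite{ZEsmall} stores every cached bit at the same number of users. Between breakpoints it then sends some cached bits by ZF, which makes no use of their copies in other caches. Mixing two adjacent redundancy levels avoids this loss.

We use the following known result, which describes Q-MAT \cite{KGZE} started at phase $\eta+1$. It is the delivery step of \cite[Section IV]{ZEinterplay} and, for $\eta=0,1$, of \cite[Section III]{ZEsmall}.

\begin{lemma}[\cite{KGZE,ZEinterplay}]\label{lem:qmat}
Let $\alpha<1$, $\eta\in\{0,\dots,K-1\}$, $b\geq0$ and $\tau=b(H_K-H_\eta)/(1-\alpha)$. In duration $\tau$, one can deliver a common message of $bf/\binom K\eta$ bits to every set of $\eta+1$ users, together with a private message of $\alpha\tau f$ bits to every user.
\end{lemma}

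The construction below holds for every $\gamma\in(0,1)$. Since $\lambda_m\le K/m$, we have $\lambda_m-\Gamma/m\le\lambda_m(1-\gamma)$, and hence
\begin{align}\label{eq:aT}
\alpha T\le1-\gamma.
\end{align}
If $\alpha=1$, then $T=T_K=1-\gamma$, which is achieved by identical caches and ZF. We thus assume $\alpha<1$, and we set $u=1-\alpha T$ and $\theta=\Gamma/u\in(0,K]$.

The function $y\mapsto H_K-H_y$ is convex, and it equals $\lambda_m-y/m$ on $[m-1,m]$. Therefore
\begin{align}\label{eq:env}
H_K-H_y=\max_{m\in[K]}(\lambda_m-y/m),\qquad 0\le y\le K.
\end{align}
The inequality $T\geq T_m$ can be written as $(1-\alpha)T\geq u(\lambda_m-\theta/m)$, and it is an equality for some $m$. Thus
\begin{align}\label{eq:balance}
(1-\alpha)T=u(H_K-H_\theta).
\end{align}

\subsection{Placement phase}
Let $m=\lceil\theta\rceil$, and let
\begin{align}
b_{m-1}=u(m-\theta),\qquad b_m=u(\theta-m+1).
\end{align}
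Each file $W_\nu$ is cut into an uncached part of $\alpha Tf$ bits, and a part of $b_\eta f$ bits for each $\eta\in\{m-1,m\}$. Following \cite{MN14}, part $\eta$ is divided equally into subfiles $W_{\nu,S}$, indexed by the sets $S\subseteq[K]$ of size $\eta$, and $W_{\nu,S}$ is stored by the users in $S$. Each user stores a fraction $((m-1)b_{m-1}+mb_m)/K=u\theta/K=\gamma$ of the library, as required.

\subsection{Delivery phase}
For each $\eta\in\{m-1,m\}$ with $\eta<K$, and for each set $\psi$ of $\eta+1$ users, the transmitter forms
\begin{align}
X_\psi=\bigoplus_{k\in\psi}W_{R_k,\psi\setminus\{k\}}.
\end{align}
A part with $\eta=K$ needs no delivery. Repeated requests are treated as distinct, and adding shared random strings makes all messages independent and uniform.

By Lemma~\ref{lem:qmat}, the messages $X_\psi$ are delivered in total duration
\begin{align}
\sum_{\eta\in\{m-1,m\}}\frac{b_\eta(H_K-H_\eta)}{1-\alpha}=\frac{u(H_K-H_\theta)}{1-\alpha}=T,
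\end{align}
where the last step is \eqref{eq:balance}. During this time each user also receives $\alpha Tf$ private bits, which carry the uncached part of its file. User $k\in\psi$ has cached every term of $X_\psi$ except its own, and so it recovers all its missing subfiles. Hence $T$ is achievable.

The ranges in Theorem~\ref{thm:small}, and its part (iii), are given by the following.

\begin{lemma}\label{lem:break}
Let $\Gamma\le1$. Then $T=T_m$ for $\alpha\in[\alpha_{b,m-1},\alpha_{b,m}]$. Also $T_{\eta+1}<T^{\rm ZE}_\eta$ for $\alpha>\alpha_{b,\eta}$ and $1\le\eta\le K-2$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:break}.
\end{proof}

\section{Lower bounds on the delivery time}\label{sec:lower}

This section proves the following two bounds.

\begin{lemma}\label{lem:lower}
For all $K\le N$, $\gamma\in(0,1)$ and $\alpha\in[0,1]$,
\begin{align}
(1+\alpha(H_s-1))\,T^*&\geq H_s-s\gamma &&\text{for real } s\in[1,K],\label{eq:lb1}\\
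\Big(1+\frac\alpha r\Big)T^*&\geq1+\frac1r-\frac{r\gamma}{r-1} &&\text{for } r=2,\dots,K.\label{eq:lb2}
\end{align}
\end{lemma}

\subsection{Entropy inequalities for the channel}

Fix a sequence of schemes that achieves a duration $\tau$. Let $\Omega_t$ consist of the shared randomness and of all channels and estimates up to time $t$, and let $\Omega=\Omega_n$. We use $\sH$ for entropy in bits. We use $\cH$ and $\cI$ for entropy and mutual information that are \emph{conditioned on $\Omega$ and divided by $f$}. The symbol $\lesssim$ denotes an inequality up to a term that vanishes along the sequence.

Let $\rd{w}$ be the result of rounding the real and imaginary parts of $w\in\C$ to the nearest integers. For a given request vector, define
\begin{align}
Y_{k,t}=\rd{\hv_{k,t}^T\xv_t},\qquad V_{k,t}=\rd{\sigma\hv_{k,t}^T\xv_t},
\end{align}
and let $Y_k$ and $V_k$ be the sequences over $t\in[n]$. Thus $V_k$ keeps the top fraction $1-\alpha$ of the digits received by user $k$. Both sequences are functions of the library and $\Omega$.

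\begin{lemma}\label{lem:channel}
For every request vector and every user $k$:
\begin{enumerate}
\item[(a)] $\cH(Y_k)\lesssim\tau$.
\item[(b)] $\cH(Y_k|V_k)\lesssim\alpha\tau$.
\item[(c)] $\cH(W_{R_k}|Y_k,Z_k)\lesssim0$.
\item[(d)] For every nonempty $S\subseteq[K]\setminus\{k\}$, and every collection $U$ of files and caches,
\[\cH(V_k|Y_S,U)\lesssim\frac1{|S|}\cH(Y_S|U).\]
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:channel}.
\end{proof}

\subsection{Distinct requests: proof of \eqref{eq:lb1}}

The bound is affine in the pair $(H_s,s)$, so it suffices to prove it for integer $s$. Order the users and the files arbitrarily, and let user $k$ request $W_k$. Let $U_k=(W_{[k]},Z_{[k]})$, and put
\[
a_k=\cH(Y_{[k]}|U_k),\qquad q_k=\cH(W_k|U_{k-1},Z_k).
\]
By the chain rule and (c),
\[
q_k+a_k=\cH(W_k,Y_{[k]}|U_{k-1},Z_k)\lesssim\cH(Y_{[k]}|U_{k-1}).
\]
For $k=1$, the right side is $\lesssim\tau$ by (a). For $k\geq2$, parts (d) and (b) bound it by
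\[
a_{k-1}+\cH(V_k|Y_{[k-1]},U_{k-1})+\cH(Y_k|V_k)\lesssim\frac{k}{k-1}a_{k-1}+\alpha\tau.
\]
We divide the $k$th inequality by $k$ and sum over $k\le s$. The terms $a_k/k$ telescope, and $a_s\geq0$, so
\begin{align}\label{eq:chain}
\sum_{k=1}^s\frac{q_k}{k}\lesssim(1+\alpha(H_s-1))\,\tau.
\end{align}

We now average \eqref{eq:chain} over all orderings of the users and the files. Let $\phi(k,j)$ be the average of $\frac1k\cH(Z_S|W_D)$ over all sets $S$ of $k$ users and $D$ of $j$ files. Since $q_k=1-\cI(W_k;Z_{[k]}|W_{[k-1]})$, the left side of \eqref{eq:chain} has average $H_s-\Delta_s$, where $\Delta_0=0$ and
\[
\Delta_k=\sum_{i=1}^k\big(\phi(i,i-1)-\phi(i,i)\big).
\]
It remains to show that $\Delta_s\le s\gamma$.

Han's inequality \cite[Section 17.6]{CT} gives $\phi(k+1,k)\le\phi(k,k)$. Together with $\phi(1,0)\le M$, this gives by induction
\begin{align}\label{eq:han}
\phi(k,k-1)\le M-\Delta_{k-1}.
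\end{align}
Next, $\phi(k,j)-\phi(k,j+1)$ is the average of $\frac1k\cI(W_\nu;Z_S|W_D)$ over $|S|=k$, $|D|=j$ and $\nu\notin D$. It is nondecreasing in $j$, because the files are independent. These differences, for $j=k-1,\dots,N-1$, sum to $\phi(k,k-1)$. The first of them is therefore at most $\phi(k,k-1)/(N-k+1)$, and \eqref{eq:han} gives
\[
\Delta_k-\Delta_{k-1}\le\frac{M-\Delta_{k-1}}{N-k+1},
\quad\text{that is,}\quad
M-\Delta_k\geq\frac{N-k}{N-k+1}(M-\Delta_{k-1}).
\]
Iterating gives $M-\Delta_s\geq M(N-s)/N$. Hence $\Delta_s\le s\gamma$, which proves \eqref{eq:lb1}.

\begin{remark}\label{rem:delivery}
For the placement of Section~\ref{sec:scheme}, no delivery is faster than $T$, whatever the value of $\alpha$. Indeed, for that placement $q_k=\alpha T+\sum_\eta b_\eta p_{\eta,k}$, where $p_{\eta,k}=\binom{K-k}{\eta}/\binom K\eta$. We have $p_{\eta,k}-p_{\eta+1,k}=\frac{k}{K-\eta}p_{\eta,k}$ and $\sum_{k=1}^Kp_{\eta,k}=\frac{K-\eta}{\eta+1}$, so induction on $\eta$ gives $\sum_{k=1}^Kp_{\eta,k}/k=H_K-H_\eta$. By \eqref{eq:balance}, the left side of \eqref{eq:chain} for $s=K$ is then $\alpha TH_K+(1-\alpha)T$, and thus $\tau\geq T$.
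\end{remark}

\subsection{Repeated requests: proof of \eqref{eq:lb2}}

The idea is that when $\tau$ is close to $1-\gamma$, a user has little room for interference. It must then be able to nearly predict the top digits received by the other users, and this consumes cache space.

Order the users and the files arbitrarily, and put $\iota_j=\cI(Z_j;W_1)$. For $k\in[r]$ and $\nu\in\{2,\dots,N\}$, let the superscript $(k,\nu)$ refer to the request vector in which user $k$ asks for $W_\nu$ and all other users ask for $W_1$. We evaluate all these transmissions on the same library and the same $\Omega$, and we define
\[
Q_k=\big(V_k^{(k,2)},\dots,V_k^{(k,N)}\big),\qquad A_j=\cH(Z_j,Q_{[j-1]}|W_1).
\]

\subsubsection{Upper bound on $A_j$}
Under request $(k,\nu)$, a user $j\ne k$ decodes $W_1$. By (a) and (c),
\[
\cH(Y_j^{(k,\nu)}|W_1,Z_j)=\cH(Y_j^{(k,\nu)},W_1|Z_j)-\cH(W_1|Z_j)\lesssim\tau-1+\iota_j.
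\]
Part (d), with $S=\{j\}$ and $U=(W_1,Z_j)$, then gives
\[
\cH(V_k^{(k,\nu)}|W_1,Z_j)\le\cH(Y_j^{(k,\nu)},V_k^{(k,\nu)}|W_1,Z_j)\lesssim2(\tau-1+\iota_j).
\]
Summing over $k<j$ and over $\nu$, and using $\cH(Z_j|W_1)\le M-\iota_j$, we get
\begin{align}\label{eq:Aup}
A_j\lesssim M-\iota_j+2(j-1)(N-1)(\tau-1+\iota_j).
\end{align}

\subsubsection{Lower bound on the sum of the $A_j$}
By (b) and (c), $\cH(W_\nu|Z_k,Q_k)\lesssim\alpha\tau$ for every $\nu\geq2$. Since $\cH(W_2,\dots,W_N|W_1)=N-1$, it follows that
\[
(N-1)(1-\alpha\tau)\lesssim\cH(Z_k,Q_k|W_1)\le A_k+\cH(Q_k|Q_{[k-1]},W_1).
\]
We sum this over $k\le r-1$. The last terms add up to $\cH(Q_{[r-1]}|W_1)\le A_r$, so
\begin{align}\label{eq:Alow}
(r-1)(N-1)(1-\alpha\tau)\lesssim\sum_{j=1}^rA_j.
\end{align}

\subsubsection{Averaging}
We insert \eqref{eq:Aup} in \eqref{eq:Alow} and average over all orderings. Every $\iota_j$ has the same average $\bar\iota$. Independence of the files gives $\sum_\nu\cI(Z_j;W_\nu)\le M$, so $\bar\iota\le\gamma$. We obtain
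\[
(r-1)(N-1)(1-\alpha\tau)\lesssim r(M-\bar\iota)+r(r-1)(N-1)(\tau-1+\bar\iota).
\]
The coefficient of $\bar\iota$ on the right is $r((r-1)(N-1)-1)\geq0$, so we may replace $\bar\iota$ by $\gamma$. Using $M-\gamma=(N-1)\gamma$, dividing by $r(r-1)(N-1)$ and passing to the limit, we get
\[
\frac{1-\alpha\tau}{r}\le\frac{\gamma}{r-1}+\tau-1+\gamma.
\]
This gives \eqref{eq:lb2}, and completes the proof of Lemma~\ref{lem:lower}.

\section{Bounding the gap to optimal}\label{sec:gap}

\subsection{Ranges with no gap}\label{sec:exact}

The bound \eqref{eq:lb1} reads $T^*\geq T_1$ for $s=K$, and $T^*\geq T_K$ for $s=1$. The bound \eqref{eq:lb2} reads $T^*\geq T_{K-1}$ for $r=K$. Thus, for any $\gamma$, we have $T=T^*$ whenever the maximum in \eqref{eq:T} is attained at some $m\in\{1,K-1,K\}$. This always happens when $K\le3$. With Lemma~\ref{lem:break}, this proves Theorem~\ref{thm:small}(i).

\subsection{Gap for $2\le m\le K-2$ and $\Gamma\le1$}

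We must show that $T_m/T^*\le52/49$. Let $s\in[1,K]$ be the real number with $H_s=\lambda_m$. For this $s$, the bound \eqref{eq:lb1} has the same denominator as $T_m$, and so $\alpha$ cancels:
\[
\frac{T_m}{T^*}\le\frac{\lambda_m-K\gamma/m}{\lambda_m-s\gamma}.
\]
The right side is monotone in $\gamma\in[0,1/K]$, and it equals 1 at $\gamma=0$. It therefore suffices to prove that
\begin{align}\label{eq:rho}
\rho:=\frac{\lambda_m-1/m}{\lambda_m-s/K}\le\frac{52}{49},
\quad\text{or equivalently that}\quad
\delta:=\frac{s/K-1/m}{\lambda_m-1/m}\le\frac3{52}=0.05769\ldots
\end{align}

\subsubsection{Case 1 ($m\geq5$)}
By \eqref{eq:mono}, $m/K\le e^{H_m-H_K}=e^{1-H_s}$. With $\kappa(s)=se^{1-H_s}$, this gives
\[
\delta\le\frac{\kappa(s)-1}{5H_s-1}.
\]
Again by \eqref{eq:mono}, $\kappa$ is nondecreasing. We have $\kappa(1)=1$, $\kappa(2)<1.214$ and $\kappa(4)<1.354$, and the limit of $\kappa$ is $e^{1-\epsilon_\infty}<1.527$. On the ranges $1\le s\le2$, $2\le s\le4$ and $s\geq4$, it follows that $\delta$ is at most $0.214/4$, $0.354/6.5$ and $0.527/(113/12)$ respectively. All three numbers are below $0.056$.

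\subsubsection{Case 2 ($m\le4$, $K\geq10$)}
By \eqref{eq:mono}, $s/K\le e^{H_s-H_K}=e^{1-H_m}$. Hence
\[
\delta\le\frac{e^{1-H_m}-1/m}{1+H_{10}-H_m-1/m}.
\]
For $m=2,3,4$, this is below $0.0553$, $0.0575$ and $0.0555$ respectively.

\subsubsection{Case 3 ($m\le4$, $K\le9$)}
Fifteen pairs $(K,m)$ remain. For each, $s=j+(j+1)(\lambda_m-H_j)$, where $j$ is the integer with $H_j\le\lambda_m<H_{j+1}$. For $(K,m)=(4,2)$ we get $\lambda_m=19/12$, $s=9/4$ and $\rho=52/49=1.0612\ldots$ The other values of $\rho$, rounded up, are as follows.
\[
\begin{array}{c|cccccc}
 &K=4&K=5&K=6&K=7&K=8&K=9\\\hline
m=2&52/49&1.058&1.057&1.052&1.052&1.050\\
m=3& &1.044&1.048&1.047&1.046&1.046\\
m=4& & &1.037&1.033&1.038&1.038
\end{array}
\]
This proves \eqref{eq:rho}, and with it Theorem~\ref{thm:small}(ii).

\section{Conclusions}

For small caches and $\alpha\le\alpha_{b,1}$, the scheme of Zhang and Elia is exactly optimal, even among schemes with coded placement. For larger $\alpha$, mixing two redundancy levels improves that scheme, and the result is optimal once $\alpha\geq\alpha_{b,K-2}$. We have not determined $T^*$ exactly when $K\geq4$ and $\alpha_{b,1}<\alpha<\alpha_{b,K-2}$. In that range $T^*$ lies between $\frac{49}{52}T$ and $T$, and by Remark~\ref{rem:delivery} any improvement on $T$ would require a different placement.

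\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:channel}}\label{app:channel}

Below, $c$ denotes absolute constants. For a Gaussian integer $v$, let $\ell(v)=\lceil\log_2(1+|v|)\rceil$. We use the fact that a nonnegative integer variable of mean $\mu$ has entropy at most $\log_2(e(1+\mu))$.

Both $\ell(Y_{k,t})$ and $\ell(V_{k,t})$ are at most $2+\log_2(1+\|\hv_{k,t}\|)+\log_2(1+\|\xv_t\|)$. The power constraint and Jensen's inequality therefore give
\begin{align}\label{eq:ell}
\max\Big\{\frac1n\sum_t\E\,\ell(Y_{k,t}),\ \frac1n\sum_t\E\,\ell(V_{k,t})\Big\}\le\frac12\log_2P+O(1).
\end{align}
We also note that $n\cdot o(\log P)=o(f)$.

\subsubsection{Parts (a), (b) and (c)}
At most $4^{l+1}$ Gaussian integers have $\ell(v)=l$. Hence $\sH(Y_{k,t})\le\sH(\ell(Y_{k,t}))+2\E\,\ell(Y_{k,t})+2$. Summing over $t$ and using \eqref{eq:ell} gives (a).

Given $V_{k,t}$, the number $\hv_{k,t}^T\xv_t$ lies in a square of side $1/\sigma$. Thus $Y_{k,t}$ takes at most $(2+1/\sigma)^2$ values, which gives (b).

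Let $y_k=(y_{k,t})_{t\in[n]}$. The difference $y_{k,t}-Y_{k,t}$ is the noise plus an independent rounding error, and so it has power at most $3/2$. With $h$ denoting differential entropy, we get
\[
I(W_{R_k};y_k|Y_k,Z_k,\Omega)\le h(y_k-Y_k)-h(z_{k,1},\dots,z_{k,n})\le n\log_2(3/2).
\]
Fano's inequality gives $\sH(W_{R_k}|y_k,Z_k,\Omega)=o(f)$, and (c) follows.

\subsubsection{An inequality for one channel use}
Let $\av\in\C^K$, $b\in\C$ and $C$ be jointly distributed, let $\hv\in\C^K$ be a function of $C$, and let $\gv\sim\mathcal{CN}(0,\mathbf I)$ be independent of $(\av,b,C)$. Put $V=\rd{\hv^T\av}$ and $Y=\rd{b+\gv^T\av}$. We claim that, if the expectations below are finite, then
\begin{align}\label{eq:ais}
\sH(V|C)\le\sH(Y|C,\gv)+2\log_2(1+\E\,\ell(V))+\log_2(1+\E\|\hv\|^2)+c.
\end{align}
The argument follows the method of \cite{DJ}. By Jensen's inequality, it suffices to treat a fixed value of $C$, so that $\hv$ is a constant.

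For each $v$ in the support of $V$, draw $(\av_v,b_v)$ from the law of $(\av,b)$ given $V=v$. Take the family $\Theta=(\av_v,b_v)_v$ independent of $(V,\gv)$. Replacing $(\av,b)$ by $(\av_V,b_V)$ does not change the law of $(V,Y,\gv)$, and it makes $Y$ a function of $(V,\gv,\Theta)$. Therefore
\begin{align}\label{eq:ais1}
\sH(Y|\gv)\geq\sH(Y|\gv,\Theta)=\sH(V)-\sH(V|Y,\gv,\Theta).
\end{align}
Let $\mathcal A$ be the set of all $v'$ in the support with $\ell(v')=\ell(V)$ and $\rd{b_{v'}+\gv^T\av_{v'}}=Y$. This set contains $V$, and it is determined by $(\ell(V),Y,\gv,\Theta)$. Hence
\begin{align}\label{eq:ais2}
\sH(V|Y,\gv,\Theta)\le\sH(\ell(V))+\E\log_2|\mathcal A|.
\end{align}

Now condition on $\Theta$ and on $V=v$, and let $|v'-v|\geq3$. Then
\[
\|\hv\|\,\|\av_{v'}-\av_v\|\geq|v'-v|-\sqrt2\geq|v'-v|/2.
\]
The event $v'\in\mathcal A$ requires $\gv^T(\av_{v'}-\av_v)$ to lie in a fixed disc of radius $\sqrt2$. This Gaussian variable has density at most $1/(\pi\|\av_{v'}-\av_v\|^2)$, so the event has probability at most $8\|\hv\|^2/|v'-v|^2$. Every $v'\in\mathcal A$ has $|v'-v|\le2^{\ell(v)+1}$, and there are 25 Gaussian integers of modulus less than 3. Summing over the Gaussian integers $d=v'-v$, we get
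\[
\E\big[\,|\mathcal A|\ \big|\ V=v,\Theta\big]\le25+\sum_{3\le|d|\le2^{\ell(v)+1}}\frac{8\|\hv\|^2}{|d|^2}\le c(1+\|\hv\|^2)(1+\ell(v)).
\]
With \eqref{eq:ais1}, \eqref{eq:ais2} and Jensen's inequality, this proves \eqref{eq:ais}.

\subsubsection{Part (d)}
Fix $t$ and $i\in S$, and let $Y_S^{t-1}$ denote the sequences $Y_S$ up to time $t-1$. Let
\[
C=\big(U,\ Y_S^{t-1},\ Y_{S\setminus\{i\},t},\ \Omega_{t-1},\ (\hat\hv_{j,t})_{j\in[K]},\ (\gv_{j,t})_{j\ne i}\big).
\]
By the feedback model, $\gv_{i,t}$ is independent of $(C,\xv_t)$. Since $k\ne i$, the channel $\hv_{k,t}$ is a function of $C$. We apply \eqref{eq:ais} with $\av=\sigma\xv_t$, $b=\hat\hv_{i,t}^T\xv_t$, $\hv=\hv_{k,t}$ and $\gv=\gv_{i,t}$, for which $V=V_{k,t}$ and $Y=Y_{i,t}$. This gives
\[
\sH(V_{k,t}|Y_S,U,\Omega)\le\sH(V_{k,t}|C)\le\sH(Y_{i,t}|Y_{S\setminus\{i\},t},Y_S^{t-1},U,\Omega_t)+\xi_t,
\]
where $\xi_t$ does not depend on $i$, and where $\sum_t\xi_t=O(n\log\log P)$ by \eqref{eq:ell}.

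We sum over $i\in S$. By the chain rule, and because conditioning reduces entropy,
\[
|S|\,\sH(V_{k,t}|Y_S,U,\Omega)\le\sH(Y_{S,t}|Y_S^{t-1},U,\Omega_t)+|S|\xi_t.
\]
On the right we may replace $\Omega_t$ by $\Omega$, because $(U,Y_S^t)$ is a function of the library and $\Omega_t$, and the library is independent of $\Omega$. Summing over $t$ and dividing by $|S|f$ gives (d).

\subsection{Proof of Theorem~\ref{thm:all}}\label{app:all}

Achievability was shown in Section~\ref{sec:scheme}, and the case $K\le3$ in Section~\ref{sec:exact}. Let $K\geq4$, and now put $u=1-\alpha T^*$ and $x=\gamma/u$. By \eqref{eq:aT} we have $\gamma\le u\le1$, so $0<x\le1$. Define
\[
F(x)=H_K-H_{Kx},\qquad L(x)=\max\Big\{\frac43-\frac{3x}2,\ \max_{s\in[K]}(H_s-sx)\Big\}.
\]
Lemma~\ref{lem:lower}, with $r=3$, gives $(1-\alpha)T^*\geq uL(x)$. For the $m$ with $T=T_m$, equation \eqref{eq:env} then gives
\[
(1+\alpha(\lambda_m-1))(T-T^*)=u(\lambda_m-Kx/m)-(1-\alpha)T^*\le u(F(x)-L(x)).
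\]
Consequently
\begin{align}\label{eq:two}
T-T^*\le u(F(x)-L(x)),\qquad T^*\geq1-u+uL(x).
\end{align}
If $x\le1/K$, then $F(x)=H_K-Kx\le L(x)$, and so $T=T^*$. We may thus assume $x\geq1/K$. By \eqref{eq:mono}, $F(x)\le\log(1/x)$. Since $\log(1/x)$ is convex, an affine upper bound on it needs to be checked only at the ends of an interval.

\subsubsection{The factor $4/3$}
We show that $\log(1/x)\le\frac43L(x)$. On $[\frac23,1]$ we use the line $1-x$, and on $[\frac13,\frac23]$ we use the line $\frac43-\frac{3x}2$. The endpoint conditions are $\log\frac32\le\frac49$ and $\log3\le\frac{10}9$, and both hold.

On $[\frac1{s+1},\frac1s]$, for $3\le s<K$, we use the line $H_s-sx$. The endpoint conditions have the form $\log j\le\frac43(H_j-1)$ for integers $j\geq3$. This holds at $j=3$, and it follows for larger $j$ from $\log(1+\frac1j)\le\frac1j\le\frac{4}{3(j+1)}$. Now \eqref{eq:two} gives $T-T^*\le uL(x)/3\le T^*/3$.

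\subsubsection{The bound \eqref{eq:asym}}
By \eqref{eq:mono}, $\log j-(H_j-1)\le1-\epsilon_\infty<0.423$ for every $j\geq1$. Using the line $H_s-sx$ on $[\frac1{s+1},\frac1s]$ for $1\le s<K$, we get $\log(1/x)\le L(x)+0.423$. Then \eqref{eq:two} gives $T-T^*\le0.423\,u$, as well as
\[
\frac{T^*}{u}\geq\frac1u-1+\log\frac u\gamma-0.423\geq\log\frac1\gamma-0.423.
\]
The right side is positive for $\gamma\le1/2$, and \eqref{eq:asym} follows.

\subsection{Proof of Lemma~\ref{lem:break}}\label{app:break}

Passing from $T_m$ to $T_{m+1}$ lowers the numerator in \eqref{eq:T} by $\frac{1-\Gamma/m}{m+1}$, and lowers the denominator by $\frac{\alpha}{m+1}$. Hence
\[
T_m\geq T_{m+1}\iff\Big(1-\frac\Gamma m\Big)(1+\alpha(\lambda_m-1))\geq\alpha\Big(\lambda_m-\frac\Gamma m\Big)\iff\alpha\le\alpha_{b,m},
\]
with equality exactly at $\alpha=\alpha_{b,m}$. The breakpoints
\[
\alpha_{b,m}=\frac{m-\Gamma}{(m-\Gamma)+\Gamma(H_K-H_m)}
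\]
increase with $m$, which proves the first claim.

For the second claim, both $1/T_{\eta+1}$ and $1/T^{\rm ZE}_\eta$ are affine in $\alpha$. At $\alpha=\alpha_{b,\eta}<1$, both durations equal $1+\frac\Gamma\eta(H_K-H_\eta-1)$. At $\alpha=1$ we have $T^{\rm ZE}_\eta=1-\gamma$, whereas
\[
T_{\eta+1}=1-\frac{\Gamma}{(\eta+1)\lambda_{\eta+1}}<1-\gamma,
\]
because $\lambda_m<K/m$ for $m<K$. Therefore $T_{\eta+1}<T^{\rm ZE}_\eta$ for all $\alpha\in(\alpha_{b,\eta},1]$.

\end{document}
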